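\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Dhat{{\hat\Delta}}
\newcommand\Dhop{{\hat\Delta}^{\rm op}}
\newcommand\Ghop{{\hat G}^{\rm op}}
\newcommand\Ad{\operatorname{Ad}}

\begin{document}

\title[Duality for cocycle deformations]{A short proof of the duality theorem for cocycle deformations of C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Neshveyev and Tuset proved that the deformation $A_\Omega$ of a C$^*$-algebra $A$ by a regular dual cocycle $\Omega$ on a locally compact quantum group $G$ is stably isomorphic to the iterated twisted crossed product $\Ghop\ltimes_\Omega G\ltimes A$. Their argument passes through the modular theory of the twisted group von Neumann algebra. We obtain the same isomorphism from two short computations: the commutation of the twisted left and right regular representations, and a projective form of Fell absorption. The second one also shows that, for every cocycle, $A_\Omega$ can be defined without the deformed quantum group.
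\end{abstract}

\maketitle

\section*{Introduction}

Let $\Gamma$ be a discrete group and $\Omega$ a circle-valued $2$-cocycle on it. The formula
$$
\delta_s\star\delta_t=\overline{\Omega(s,t)}\,\delta_{st}
$$
twists the group algebra of $\Gamma$, and in the same way one can twist any $\Gamma$-graded algebra. Two facts about this construction are elementary. First, twisted left translations commute with twisted right translations, since $\star$ is associative. Second, the tensor product of the regular representation with any projective representation with cocycle $\Omega$ is a multiple of a twisted regular representation. This is Fell's absorption principle. The purpose of this note is to show that the quantum group versions of these two facts suffice to prove the duality theorem for cocycle deformations of C$^*$-algebras.

Such deformations were constructed by Rieffel~\cite{Ri} for actions of vector groups, by Kasprzak~\cite{Kas} for actions of abelian groups, and by Yamashita~\cite{Y} and Bhowmick, Neshveyev and Sangha~\cite{BNS} for coactions of discrete and locally compact groups, respectively. Neshveyev and Tuset~\cite{NT} defined a deformation $A_\Omega$ for a continuous action $\alpha$ of an arbitrary locally compact quantum group $G$ on $A$ and a measurable unitary cocycle $\Omega$ on $\hat G$. Their main result, \cite[Theorem~3.6]{NT}, gives for regular $\Omega$ an explicit isomorphism
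$$
\Ghop\ltimes_{\hat\alpha,\Omega}G\ltimes_\alpha A\cong K\otimes A_\Omega,
$$
where $K$ is the algebra of compact operators on $L^2(G)$. Its companion, \cite[Theorem~3.7]{NT}, says that the generators of $A_\Omega$ span a dense subspace. Later, Baaj and Crespo~\cite{BC} and De Commer and Krajczok~\cite{DCK} studied the passage from $A$ to its deformation by means of quantum groupoids, for regular quantum groups and for von Neumann algebras, respectively. Buss and Echterhoff~\cite{BE} treated group coactions by splitting off a copy of $K$. We know of no proof of the general theorem other than the original one.

The last step of that proof is short, but it rests on the following results.
\begin{itemize}
\item[(a)] The dual weight of Vaes and Vainerman~\cite{VV} on the twisted group von Neumann algebra, and De Commer's formula \cite[Proposition~5.4]{DC} for the deformed multiplicative unitary $\hat W_\Omega$ in terms of the modular conjugation $\tilde J$ of this weight.
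\item[(b)] De Commer's theorem \cite[Proposition~6.3]{DC} that $\tilde JJ$ makes $\Omega$ cohomologous to the cocycle obtained from it by the unitary antipode.
\item[(c)] The description of twisted crossed products as closed spans of products \cite[Proposition~2.7]{NT}. This uses that the slices of $\hat W\Omega^*$ span a dense subspace of a C$^*$-algebra \cite[Theorem~2.1]{NT}, which is itself deduced from quantum groupoid theory or from~(a).
\end{itemize}
Our proof of the isomorphism and of its companion uses none of (a)--(c). We read off the required commutation relation directly from the cocycle identity. We then show by absorption that every projective representation gives the same algebra $A_\Omega$, so no formula for $\hat W_\Omega$ is needed. Finally, regularity itself makes the relevant closed span a C$^*$-algebra. The unitary $\hat W_\Omega$ appears only because the definition of $A_\Omega$ in~\cite{NT} refers to it.

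The statement in \cite{NT} also contains a second expression for the isomorphism, written in terms of~$\tilde J$. We verify it separately. For this we do need (a), which links $\tilde J$ to $\hat W_\Omega$, but still not (b) or (c). In fact, for regular cocycles, (b) comes out of the argument up to a scalar.

The unitary implementing the isomorphism is the one of \cite{NT}, and it goes back to \cite{VV}. The concluding step, compression by compact operators, is also taken from~\cite{NT}. The commutation relation of Lemma~\ref{lcomm} is known, and in \cite{NT} it is derived from~(b). Absorption is a standard tool for multiplicative unitaries~\cite{BS}; for projective representations of compact quantum groups see~\cite{DC2}. Our contribution is to use these elementary identities in place of (a)--(c).

Section~\ref{s1} fixes notation. Section~\ref{s2} contains the computations with cocycles, and Section~\ref{s3} the proof of the theorem. Section~\ref{s4} comments on a question that remains open.

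\section{Preliminaries}\label{s1}

\subsection{Locally compact quantum groups}
Our conventions agree with \cite{NT}, and the facts in this subsection can be found in \cite{KV,KVvN}. Let $G$ be a locally compact quantum group. Put $H=L^2(G)$, $M=L^\infty(G)$, $\hat M=L^\infty(\hat G)$, and let $K$ be the compact operators on $H$. Square brackets stand for the norm closed linear span, and $\Sigma$ for the flip on $H\otimes H$.

The multiplicative unitaries $W\in M\bar\otimes\hat M$ and $\hat W=W_{21}^*$ satisfy
$$
\Delta(x)=W^*(1\otimes x)W,\qquad \Dhat(y)=\hat W^*(1\otimes y)\hat W,\qquad \Dhop(y)=W(y\otimes1)W^*
$$
for $x\in M$ and $y\in\hat M$. For the modular conjugations $J$ and $\hat J$ of the left Haar weights we have $JMJ=M'$, $\hat J\hat M\hat J=\hat M'$, $JC_0(\hat G)J=C_0(\hat G)$ and
\begin{equation}\label{eR}
(J\otimes J)\Dhop(y)(J\otimes J)=\Dhat(JyJ)\quad\text{for}\quad y\in\hat M.
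\end{equation}
The unitary $u=J\hat J$ has scalar square, and $u^*\hat Mu=\hat M'$. The right regular representation of $\hat G$ is
\begin{equation}\label{eV}
\hat V=(J\otimes J)W(J\otimes J)=(u\otimes1)W^*(u^*\otimes1)\in M'\bar\otimes\hat M,
\end{equation}
and $\Dhat(y)=\hat V(y\otimes1)\hat V^*$ for $y\in\hat M$.

\subsection{Actions and crossed products}
Fix a continuous left action $\alpha$ of $G$ on a C$^*$-algebra $A$. Thus $\alpha\colon A\to M(C_0(G)\otimes A)$ is an injective nondegenerate $*$-homomorphism with $(\iota\otimes\alpha)\alpha=(\Delta\otimes\iota)\alpha$ and $[(C_0(G)\otimes1)\alpha(A)]=C_0(G)\otimes A$. Slicing the last equality gives
\begin{equation}\label{eslice}
[(\omega\otimes\iota)\alpha(A)\mid\omega\in B(H)_*]=A.
\end{equation}
We represent $A$ faithfully and nondegenerately on a Hilbert space $H_A$, so that all algebras below consist of Hilbert space operators.

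The reduced crossed product is the C$^*$-algebra $G\ltimes_\alpha A=[(C_0(\hat G)\otimes1)\alpha(A)]$. The dual action $\hat\alpha$ of $\Ghop$ is a $*$-homomorphism on it, with image
\begin{equation}\label{edual}
\hat\alpha(G\ltimes_\alpha A)=[(\Dhop(C_0(\hat G))\otimes1)(1\otimes\alpha(A))].
\end{equation}

\section{Dual cocycles}\label{s2}

\subsection{Twisted regular representations}
Fix a measurable unitary $2$-cocycle on $\hat G$, that is, a unitary $\Omega\in\hat M\bar\otimes\hat M$ with
\begin{equation}\label{ecocycle}
\Omega_{12}(\Dhat\otimes\iota)(\Omega)=\Omega_{23}(\iota\otimes\Dhat)(\Omega).
\end{equation}
Let $C=C^*_r(\hat G;\Omega)$ be the C$^*$-algebra generated by the operators $(\omega\otimes\iota)(\hat W\Omega^*)$, $\omega\in B(H)_*$. These play the role of twisted left translations, while the right ones are encoded by $\Omega\hat V$.

\begin{lemma}\label{lcomm}
The unitary $\Omega\hat V$ commutes with $C\otimes1$.
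\end{lemma}

\begin{proof}
Since both $\hat W$ and $\hat V$ implement $\Dhat$, we have
\begin{align*}
(\Omega\hat W^*)_{12}(\Omega\hat V)_{23}&=\Omega_{12}(\Dhat\otimes\iota)(\Omega)\,\hat W^*_{12}\hat V_{23},\\
(\Omega\hat V)_{23}(\Omega\hat W^*)_{12}&=\Omega_{23}(\iota\otimes\Dhat)(\Omega)\,\hat V_{23}\hat W^*_{12}.
\end{align*}
The middle legs of $\hat W_{12}$ and $\hat V_{23}$ lie in $M$ and $M'$, so by \eqref{ecocycle} the right hand sides are equal. Hence $(\Omega\hat V)_{23}$ commutes with the unitary $(\hat W\Omega^*)_{12}$ and with its adjoint. Now slice the first leg.
\end{proof}

\subsection{Projective representations}

\begin{definition}
An \emph{$\Omega$-representation} of $\hat G$ on a Hilbert space $L\ne0$ is a unitary $U\in\hat M\bar\otimes B(L)$ such that $\Omega_{12}(\Dhat\otimes\iota)(U)=U_{13}U_{23}$.
\end{definition}

The example that enters the definition of $A_\Omega$ is the following. By De Commer~\cite{DC}, the algebra $\hat M$ with the coproduct $\Dhat_\Omega=\Omega\Dhat(\cdot)\Omega^*$ is a locally compact quantum group. Its multiplicative unitary $\hat W_\Omega\in\hat M\bar\otimes B(H)$, like that of any quantum group, satisfies
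$$
(\Dhat_\Omega\otimes\iota)(\hat W_\Omega)=(\hat W_\Omega)_{13}(\hat W_\Omega)_{23},\qquad \hat W_\Omega\Dhat_\Omega(y)=(1\otimes y)\hat W_\Omega.
$$
Together with \eqref{ecocycle} this gives
\begin{align*}
\Omega_{12}(\Dhat\otimes\iota)(\hat W_\Omega\Omega)
&=(\hat W_\Omega)_{13}(\hat W_\Omega)_{23}\,\Omega_{12}(\Dhat\otimes\iota)(\Omega)\\
&=(\hat W_\Omega)_{13}(\hat W_\Omega)_{23}\,(\iota\otimes\Dhat_\Omega)(\Omega)\Omega_{23}
=(\hat W_\Omega\Omega)_{13}(\hat W_\Omega\Omega)_{23}.
\end{align*}
So $\hat W_\Omega\Omega$ is an $\Omega$-representation. Nothing else about $\hat W_\Omega$ is used before Section~\ref{ssecond}.

\subsection{Twisted crossed products and regularity}
Following \cite[Definitions~2.6 and~2.9]{NT}, the twisted crossed product $\Ghop\ltimes_{\hat\alpha,\Omega}G\ltimes_\alpha A$ is the C$^*$-algebra generated by
\begin{equation}\label{egen}
(uCu^*\otimes1\otimes1)\,\hat\alpha(G\ltimes_\alpha A),
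\end{equation}
and $\Omega$ is called \emph{regular} if $[C\hat JC_0(\hat G)\hat J]=K$. After conjugation by $u$, regularity reads
\begin{equation}\label{ereg}
[uCu^*\,C_0(\hat G)]=K.
\end{equation}

\section{Deformation of C$^*$-algebras}\label{s3}

\subsection{Absorption}
For a Hilbert space $L\ne0$ and a unitary $P$ on $L\otimes H$, put
$$
S(P)=[(\nu\otimes\iota\otimes\iota)(P_{12}\alpha(a)_{23}P_{12}^*)\mid a\in A,\ \nu\in B(L)_*]\subset B(H\otimes H_A).
$$
This space does not change when $P$ is conjugated by a unitary acting on $L$ alone. As $W_{12}^*\alpha(a)_{23}W_{12}=(\iota\otimes\alpha)\alpha(a)$, it follows from \eqref{eV} and \eqref{eslice} that
\begin{equation}\label{etriv}
S(\hat V)=S(W^*)=\alpha(A).
\end{equation}

\begin{definition}[{\cite[Definition~3.3]{NT}}]
The \emph{$\Omega$-deformation} $A_\Omega$ is the C$^*$-algebra generated by $S((\hat W_\Omega\Omega)_{21})$.
\end{definition}

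In \cite{NT} the slices spanning this space are denoted by $(T_\nu\otimes\iota)\alpha(a)$ and are viewed as multipliers of $C\otimes A$. We only need them as operators on $H\otimes H_A$, where they generate the same C$^*$-algebra.

The next result holds for all cocycles. It shows that $A_\Omega$ could have been defined using $\Omega\hat V$, with no mention of the deformed quantum group.

\begin{proposition}\label{pabs}
For every $\Omega$-representation $U$ we have $S(U_{21})=S(\Omega\hat V)$.
\end{proposition}

\begin{proof}
On $L\otimes H\otimes H$ the defining identity of $U$ takes the form $\Omega_{23}\hat V_{23}U_{21}\hat V_{23}^*=U_{21}U_{31}$, or
$$
U_{21}^*(\Omega\hat V)_{23}U_{21}=U_{31}\hat V_{23}.
$$
Conjugate $\alpha(a)_{34}$ by both sides. Since it commutes with $U_{21}$, we get
$$
U_{21}^*(\Omega\hat V)_{23}\,\alpha(a)_{34}\,(\Omega\hat V)_{23}^*U_{21}=U_{31}\hat V_{23}\,\alpha(a)_{34}\,\hat V_{23}^*U_{31}^*.
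$$
Apply all normal functionals on $B(L\otimes H)$ to the first two legs and take the closed span, with $a$ running through $A$. On the left, $U_{21}$ acts only on the sliced legs and can be dropped, so we obtain $S(\Omega\hat V)$. On the right, it is enough to use product functionals. By \eqref{etriv}, slicing the second leg gives the space $U_{21}(1\otimes\alpha(A))U_{21}^*$, and then slicing the first leg gives $S(U_{21})$.
\end{proof}

\subsection{The duality theorem}
Consider the unitary
\begin{equation}\label{eQ}
Q=(u^*\otimes1)\Omega\hat V(u\otimes1)=(u^*\otimes1)\Omega(u\otimes1)\,W^*.
\end{equation}
In the notation of \cite{NT} it equals $(\hat JJ\otimes1)Y_{21}^*(J\hat J\otimes1)$, where $Y=\hat V_{21}^*\Omega_{21}^*$.

\begin{theorem}\label{tmain}
Let $G$ be a locally compact quantum group, $\Omega$ a regular cocycle on $\hat G$, and $\alpha$ a continuous left action of $G$ on a C$^*$-algebra $A$. Then $A_\Omega=S((\hat W_\Omega\Omega)_{21})$, and $\Phi=\Ad Q_{12}$ defines an isomorphism
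$$
\Ghop\ltimes_{\hat\alpha,\Omega}G\ltimes_\alpha A\cong K\otimes A_\Omega.
$$
The map $\Phi$ fixes $uCu^*\otimes1\otimes1$ pointwise and sends $\Dhop(y)\otimes1$ to $y\otimes1\otimes1$ for $y\in C_0(\hat G)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lcomm}, $Q$ commutes with $u^*Cu\otimes1$, which equals $uCu^*\otimes1$ because $u^2$ is a scalar. Next, $W^*\Dhop(y)W=y\otimes1$, and this commutes with $(u^*\otimes1)\Omega(u\otimes1)\in\hat M'\bar\otimes\hat M$. In view of \eqref{eQ}, this proves the last sentence of the theorem.

Put $B=\Phi(1\otimes\alpha(A))$, and identify $x\in B(H)$ with $x\otimes1\otimes1$. The C$^*$-algebra $B$ commutes with $uCu^*$, since $1\otimes\alpha(A)$ does. The space $[C_0(\hat G)B]$ is the image under $\Phi$ of the C$^*$-algebra \eqref{edual}, so it equals its adjoint $[BC_0(\hat G)]$. Therefore, by \eqref{ereg},
\begin{equation}\label{eKB}
[KB]=[uCu^*\,C_0(\hat G)\,B]=[B\,uCu^*\,C_0(\hat G)]=[BK].
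\end{equation}
Hence $[KB]$ is a C$^*$-algebra. It is also the closed span of the image of the generating set \eqref{egen}, so it is the image of the whole twisted crossed product. Using \eqref{eKB} once more, and then rank one operators, we get
$$
[KB]=[KBK]=K\otimes S(Q).
$$
In particular, $S(Q)$ is a C$^*$-algebra. But $S(Q)=S(\Omega\hat V)=S((\hat W_\Omega\Omega)_{21})$ by \eqref{eQ} and Proposition~\ref{pabs}. So this space coincides with the C$^*$-algebra $A_\Omega$ that it generates.
\end{proof}

\subsection{The second formula for the isomorphism}\label{ssecond}
Theorem~\ref{tmain} contains \cite[Theorems~3.6 and~3.7]{NT}, except for the alternative expression of $\Phi$ through $\tilde J$, to which we now turn. Here $\tilde J$ is the modular conjugation of the dual weight on $N=C''$, whose GNS-space is identified with $H$ in \cite[Proposition~1.15]{VV}. We use only that $\tilde J$ is an antiunitary involution with $\tilde JN\tilde J=N'$, and the formula
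\begin{equation}\label{eDC}
\hat W_\Omega\Omega=(\tilde J\otimes\hat J)\Omega\hat W^*(J\otimes\hat J)
\end{equation}
of \cite[Proposition~5.4]{DC}, by which $\hat W_\Omega$ is realized on $H\otimes H$ in \cite{NT}. Put $X=\tilde JJ$. Both $\hat W_\Omega\Omega$ and $(J\otimes\hat J)\Omega\hat W^*(J\otimes\hat J)$ belong to $\hat M\bar\otimes B(H)$, so \eqref{eDC} implies that $X\in\hat M$.

\begin{proposition}\label{psecond}
If $\Omega$ is regular, then $Q$ is a scalar multiple of
$$
(\hat JX^*\hat J\otimes1)(\hat W_\Omega\Omega)_{21}(\hat JX\hat J\otimes1).
$$
Thus this unitary also implements $\Phi$, and for $a\in A$ we have
$$
\Phi(1\otimes\alpha(a))=\Ad(\hat JX^*\hat J\otimes1\otimes1)\big((\hat W_\Omega\Omega)_{21}\alpha(a)_{23}(\hat W_\Omega\Omega)_{21}^*\big).
$$
\end{proposition}

\begin{proof}
Since $u\hat JX^*\hat J=\tilde J\hat J$, we have to show that $\Omega\hat V$ is proportional to
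$$
Z=(\tilde J\hat J\otimes1)(\hat W_\Omega\Omega)_{21}(\hat J\tilde J\otimes1)=(\tilde J\otimes\tilde J)\Omega_{21}W(\tilde J\otimes J).
$$
The unitary $\Omega_{21}W=(\hat W\Omega^*)_{21}^*$ has its first leg in $N$, so $Z$ commutes with $C\otimes1$. By Lemma~\ref{lcomm}, so does $D=Z(\Omega\hat V)^*$. By \eqref{eV},
$$
W(\tilde J\otimes J)=(J\otimes J)\hat V(X^*\otimes1)=(J\otimes J)\Dhat(X^*)\hat V,
$$
whence
$$
D=(X\otimes X)\,(J\otimes J)\Omega_{21}(J\otimes J)\,\Dhat(X^*)\Omega^*\in\hat M\bar\otimes\hat M.
$$
So $D$ commutes with $\hat JC_0(\hat G)\hat J\otimes1$ as well. By regularity it commutes with $K\otimes1$, that is, $D=1\otimes v$ for a unitary $v$.

Now write $D=F_1F_2$, where
$$
F_1=(\tilde J\otimes\tilde J)\Sigma,\qquad F_2=\Omega\,\Sigma(J\otimes J)\Dhat(X^*)\,\Omega^*.
$$
Clearly $F_1^2=1$. By \eqref{eR} and $JX^*J=X$ we also have $F_2^2=\Omega\Dhat(JX^*JX^*)\Omega^*=1$. Therefore $F_1DF_1=F_2F_1=D^{-1}$, which means that $\tilde Jv\tilde J\otimes1=1\otimes v^*$. Hence $v$ is a scalar.
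\end{proof}

Up to the value of the scalar, the conclusion that $D$ is scalar is the identity of \cite[Proposition~6.3]{DC} from which the proof in \cite{NT} starts.

\section{An open problem}\label{s4}

It is left open in \cite{NT} whether the equality $A_\Omega=S((\hat W_\Omega\Omega)_{21})$ requires regularity. The proof of Theorem~\ref{tmain} shows that it is enough to assume $K\subset[C\hat JC_0(\hat G)\hat J]$, in analogy with the semi-regularity condition of~\cite{BSV}. Indeed, the space $E=[uCu^*C_0(\hat G)]$ then contains $K$, and the middle equality in \eqref{eKB}, $[EB]=[BE]$, holds for every cocycle. Hence $KBKBK\subset[KEBK]\subset[KBK]$, so the self-adjoint space $S(Q)$ is an algebra. We do not know whether the same is true for all cocycles.

\begin{thebibliography}{99}

\bibitem{BC} S. Baaj and J. Crespo, \emph{\'Equivalence mono\"idale de groupes quantiques et K-th\'eorie bivariante}, arXiv:1507.06808.

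\bibitem{BS} S. Baaj and G. Skandalis, \emph{Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de C$^*$-alg\`ebres}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 425--488.

\bibitem{BSV} S. Baaj, G. Skandalis and S. Vaes, \emph{Non-semi-regular quantum groups coming from number theory}, Comm. Math. Phys. \textbf{235} (2003), 139--167.

\bibitem{BNS} J. Bhowmick, S. Neshveyev and A. Sangha, \emph{Deformation of operator algebras by Borel cocycles}, J. Funct. Anal. \textbf{265} (2013), 983--1001.

\bibitem{BE} A. Buss and S. Echterhoff, \emph{Fischer's approach to deformation of coactions}, arXiv:2507.03563.

\bibitem{DC} K. De Commer, \emph{Galois objects and cocycle twisting for locally compact quantum groups}, J. Operator Theory \textbf{66} (2011), 59--106; arXiv:0804.2405. Results are numbered as quoted in \cite{NT}.

\bibitem{DC2} K. De Commer, \emph{On projective representations for compact quantum groups}, arXiv:1006.2278.

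\bibitem{DCK} K. De Commer and J. Krajczok, \emph{The standard construction for cocycle twisted and braided tensor product W$^*$-algebras}, arXiv:2508.00595.

\bibitem{Kas} P. Kasprzak, \emph{Rieffel deformation via crossed products}, J. Funct. Anal. \textbf{257} (2009), 1288--1332.

\bibitem{KV} J. Kustermans and S. Vaes, \emph{Locally compact quantum groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000), 837--934.

\bibitem{KVvN} J. Kustermans and S. Vaes, \emph{Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. \textbf{92} (2003), 68--92.

\bibitem{NT} S. Neshveyev and L. Tuset, \emph{Deformation of C$^*$-algebras by cocycles on locally compact quantum groups}, Adv. Math. \textbf{254} (2014), 454--496. Results are numbered as in arXiv:1301.4897, version of December 2013.

\bibitem{Ri} M. A. Rieffel, \emph{Deformation quantization for actions of $\mathbb R^d$}, Mem. Amer. Math. Soc. \textbf{106} (1993), no.~506.

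\bibitem{VV} S. Vaes and L. Vainerman, \emph{Extensions of locally compact quantum groups and the bicrossed product construction}, Adv. Math. \textbf{175} (2003), 1--101.

\bibitem{Y} M. Yamashita, \emph{Deformation of algebras associated with group cocycles}, arXiv:1107.2512.

\end{thebibliography}

\end{document}
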